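\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\eps}{\varepsilon}

\title{Sharp error thresholds for decomposable approximations and approximately finite dimensional $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

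\begin{document}

\begin{abstract}
A $C^*$-algebra is shown to be approximately finite dimensional as soon as its finite sets of positive contractions have approximations by convex combinations of $n$ contractive order zero maps with a fixed error below $1/(2n)$. For unital algebras and self-adjoint contractions the threshold is $1/n$. Both constants are optimal, and nuclearity is not assumed. In particular, Bratteli's local characterisation holds for unital algebras with any fixed tolerance below $1$.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Kirchberg \cite{Kir} and Choi and Effros \cite{CE}, a $C^*$-algebra $A$ is nuclear exactly when its identity map is a point-norm limit of completely positive and contractive factorisations
$$
A\stackrel{\psi}{\longrightarrow}F\stackrel{\varphi}{\longrightarrow}A
$$
through finite dimensional algebras. Decomposition rank \cite{KW} and nuclear dimension \cite{WZ} count the order zero maps which are needed to build $\varphi$. A single one suffices only for approximately finite dimensional (AF) algebras \cite{Win}.

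Hirshberg, Kirchberg and White proved that, for every nuclear $A$, one can take $\varphi$ to be a convex combination $\sum_{i=1}^n\lambda_i\varphi_i$ of contractive order zero maps \cite[Theorem 1.4]{HKW}; see \cite{BCW} for a refinement. Castillejos showed that if one value of $n$ serves for all finite sets and all errors, then $A$ is AF \cite{Cas}. For any other nuclear algebra the number of summands is therefore unbounded, and one would like to know how small an error $n$ summands can achieve. A related question arises for Bratteli's local characterisation of AF-algebras \cite{Bra}. By an argument going back to Christensen \cite{Chr80}, a separable algebra is AF once the finite subsets of its unit ball lie within a fixed, sufficiently small, distance of finite dimensional subalgebras; see Christensen, Sinclair, Smith, White and Winter \cite[Section 7]{CSSWW}.

This note determines the optimal constants in both problems. We prove that $A$ is AF whenever its finite sets of positive contractions can be approximated with error at most
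$$
\gamma\max_i\lambda_i,\qquad\text{for some fixed }\gamma<\tfrac12.
$$
If $A$ is unital and self-adjoint contractions are used, any fixed $\gamma<1$ will do (Theorem \ref{main}). The number of summands may depend on the finite set, and the map $\psi$ is not needed: only the distance to the image under $\varphi$ of the positive, or self-adjoint, contractions of $F$ matters. For $n$ summands the thresholds are $1/(2n)$ and $1/n$. Neither can be raised, whatever the coefficients (Proposition \ref{sharp}), and there is no corresponding threshold $(d+1)/n$ for nuclear dimension $d\geq1$ (Remark \ref{higher}). The main step is a dichotomy: unless $A$ is AF, the spaces $\varphi(F)+\C1$, with $\varphi$ of order zero, approximate finite sets of positive contractions no better than the scalar $\frac12$ does (Theorem \ref{dichotomy}).

As in Christensen's perturbation theory \cite{Chr77} and its point-norm version \cite[Section 3]{CSSWW}, we average an operator and then cut it at a spectral gap. The operator is a matrix over $A$, and the usual passage from a near inclusion to its matrix amplifications loses a constant factor. We avoid this loss by a randomisation argument for columns of small row norm (Lemma \ref{thin}). Random linear combinations of the entries of such columns were used, for other purposes, by Haagerup and Thorbj{\o}rnsen \cite{HT}. The same lemma shows that nuclearity is automatic.

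\section{Preliminaries}

We write $A^1_+$ and $A^1_\sa$ for the positive and the self-adjoint contractions of $A$, and $\widetilde A$ for its minimal unitisation. The symbols $\odot$ and $\otimes$ denote the algebraic and the minimal tensor product. Completely positive maps which are contractive, or unital, are called CPC, or UCP. The letter $F$ always stands for a finite dimensional $C^*$-algebra. For standard facts on nuclearity and completely positive maps we refer to \cite{BO}. As in \cite{Cas}, we use the local definition of AF-algebras, which is equivalent to the usual one in the separable case \cite[Theorem 2.2]{Bra}.

\begin{definition}
A $C^*$-algebra is \emph{AF} if each of its finite subsets lies arbitrarily close to some finite dimensional $C^*$-subalgebra.
\end{definition}

If $I$ is an ideal and $B$ is a $C^*$-subalgebra of $A$, then $\dist(b,B\cap I)=\dist(b,I)$ for $b\in B$. Hence
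\begin{equation}\label{ideal}
\dist(a,B\cap I)\leq2\,\dist(a,B),\qquad a\in I.
\end{equation}
In particular, ideals of AF-algebras are AF. We also need the extension theorem of Brown and Elliott; see \cite{Bro} and \cite[Theorem III.6.3]{Dav}.

\begin{theorem}[Brown, Elliott]\label{extension}
Let $I$ be an ideal of a separable $C^*$-algebra $A$. If $I$ and $A/I$ are AF, then so is $A$.
\end{theorem}

A CPC map has \emph{order zero} if it sends orthogonal positive elements to orthogonal elements; all our order zero maps are contractive. The order zero maps $F\to A$ are the maps $x\mapsto\rho(\id_{(0,1]}\otimes x)$, where $\rho:C_0(0,1]\otimes F\to A$ is a $^*$-homomorphism \cite[Corollary 4.1]{WZ0}. They lift along surjective $^*$-homomorphisms \cite[Remark 2.4]{KW}. For such a map $\varphi$ set
$$
X_\varphi=\varphi(F)+\C1\subset\widetilde A.
$$
The algebra $C^*(X_\varphi)$ is subhomogeneous, and so nuclear. Our first lemma deforms $X_\varphi$ into a finite dimensional algebra through maps which are close to $^*$-homomorphisms.

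\begin{lemma}\label{flatten}
Let $\varphi:F\to A$ be an order zero map, $B=C^*(X_\varphi)$ and $\eta>0$. There exist a unital $^*$-homomorphism $\omega:B\to B$ with finite dimensional range, a unital inclusion $B\subset C$ of $C^*$-algebras and unital $^*$-homomorphisms $\theta_s:B\to C$, $s\in[0,1]$, such that
\begin{equation}\label{flat}
\|(1-s)Y+s(\id\otimes\omega)(Y)-(\id\otimes\theta_s)(Y)\|\leq\eta\|Y\|
\end{equation}
for every Hilbert space $H$ and every $Y\in B(H)\odot X_\varphi$.
\end{lemma}

\begin{proof}
We may assume $\varphi\neq0$. Let $F_j$ be the simple summands of $F$ on which $\varphi$ does not vanish. Then $C^*(\varphi(F))=\bigoplus_jC_0(Z_j,F_j)$ for relatively closed sets $Z_j\subset(0,1]$, with $\varphi(x)_j(t)=tx_j$. If this algebra contains $1$, the sets $K_j=Z_j$ are compact and $B=\bigoplus_jC(K_j,F_j)$. Otherwise put $K_j=Z_j\cup\{0\}$; then $B$ consists of the elements of $\bigoplus_jC(K_j,F_j)$ with a common scalar value at $0$. In both cases let $C=\bigoplus_j\ell^\infty(K_j,F_j)$.

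Let $\ell_j$ be the diameter of $K_j$. Remove from $[\min K_j,\max K_j]$ the gaps of $K_j$ of length greater than $\eta\ell_j$. This leaves finitely many disjoint closed intervals, possibly degenerate. For $t\in K_j$ let $r_j(t)\in K_j$ be the left end point of the one containing $t$. The map $r_j$ is continuous with finite range, and fixes $0$ if $0\in K_j$. Choose $r_{j,s}(t)\in K_j$ within $\eta\ell_j/2$ of $(1-s)t+sr_j(t)$, and define
$$
\omega(f)_j=f_j\circ r_j,\qquad\theta_s(f)_j=f_j\circ r_{j,s}.
$$
Each component of $Y$ is an affine function of $t\in K_j$. If $\ell_j>0$ its slope has norm at most $2\|Y\|/\ell_j$, and if $\ell_j=0$ nothing moves. This gives (\ref{flat}).
\end{proof}

For the rest of this section $A$ is unital and acts faithfully and unitally on a Hilbert space $L$. A \emph{column} over $A$ is an element $V=\sum_{j=1}^m\xi_j\otimes v_j$ of $H\odot A$, where $H$ is a Hilbert space and the $\xi_j$ are orthonormal. We call the $v_j$ its entries, and regard $V$ as an operator $L\to H\otimes L$. Thus $V^*V=\sum_jv_j^*v_j$ and $VV^*\in K(H)\odot A$. Put
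$$
R_V(y)=\sum_jv_jyv_j^*,\qquad\|y\|_\tr=\sup_\tau\tau(y),\qquad y\in A_+,
$$
where $\tau$ runs over the tracial states of $A$, and $\|y\|_\tr=0$ if there are none. If $V$ is isometric, then $\|R_V(y)\|_\tr=\|y\|_\tr$. Two isometric columns $V,V'$ can be \emph{mixed}: for $s\in[0,1]$ the column with entries $\sqrt s\,v_j$ and $\sqrt{1-s}\,v'_j$ is isometric, and its associated map is $sR_V+(1-s)R_{V'}$. We will often use that
\begin{equation}\label{convex}
\Big\|\sum_lx_l^*y_lx_l\Big\|\leq\max_l\|y_l\|,\qquad\Big\|\sum_lt_l\otimes y_l\Big\|\leq\max_l\|y_l\|
\end{equation}
for bounded operators with $\sum_lx_l^*x_l\leq1$, $t_l\geq0$ and $\sum_lt_l\leq1$.

Together with (\ref{convex}), the next lemma allows us to approximate certain matrices over $A$ almost as well as we can approximate positive contractions of $A$.

\begin{lemma}\label{thin}
Let $V\in H\odot A$ be a column with $\|V\|\leq1$ and $\|R_V(1)\|\leq\eps\leq1$. Then there are finitely many $t_z\in K(H)_+$ and $b_z\in A^1_+$ such that $\sum_zt_z\leq1$ and
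$$
\Big\|VV^*-\sum_zt_z\otimes b_z\Big\|\leq4\sqrt\eps.
$$
\end{lemma}

\begin{proof}
We may assume $H=\C^m$, so that $VV^*=\sum_{i,j}e_{ij}\otimes v_iv_j^*$. Let $z$ run over the $m$-tuples of cube roots of unity and write $\E$ for the average over $z$. The functions $\bar z_iz_j$, $i\neq j$, are orthonormal and have mean zero. Set
$$
p_z=\sum_{i,j}\bar z_iz_je_{ij},\qquad g_z=\sum_jz_jv_j,\qquad\Delta_z=g_z^*g_z-V^*V=\sum_{i\neq j}\bar z_iz_jv_i^*v_j,
$$
and let $c_z=(1+|\Delta_z|)^{-1}$, $b_z=g_zc_zg_z^*$ and $t_z=3^{-m}p_z$. The $t_z$ are positive with sum $1$. Since $g_z^*g_z\leq c_z^{-1}$, we have $b_z\in A^1_+$. By orthonormality,
\begin{equation}\label{first}
\E(p_z\otimes g_zg_z^*)-VV^*=\sum_ie_{ii}\otimes\big(R_V(1)-v_iv_i^*\big),
\end{equation}
which is positive of norm at most $\eps$.

Let $\zeta=(\zeta_j)\in L^m$ be a unit vector and $\zeta_z=\sum_jz_j\zeta_j$. Then $\langle(p_z\otimes y)\zeta,\zeta\rangle=\langle y\zeta_z,\zeta_z\rangle$ for $y\in A$. Moreover $g_z^*\zeta_z=\xi+\xi_z$, where $\xi=V^*\zeta$ and $\xi_z=\sum_{i\neq j}\bar z_iz_jv_i^*\zeta_j$. We have $\|\xi\|\leq1$ and
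$$
\E\|\xi_z\|^2=\sum_{i\neq j}\|v_i^*\zeta_j\|^2\leq\eps,\qquad\E\|\Delta_z\xi\|^2=\sum_{i\neq j}\|v_i^*v_j\xi\|^2\leq\eps.
$$
The positive element $1-c_z$ is dominated both by $1$ and by $|\Delta_z|$. Therefore
\begin{align*}
\big\langle\E\big(p_z\otimes(g_zg_z^*-b_z)\big)\zeta,\zeta\big\rangle&=\E\|(1-c_z)^{1/2}(\xi+\xi_z)\|^2\\
&\leq2\E\|\Delta_z\xi\|+2\E\|\xi_z\|^2\leq4\sqrt\eps.
\end{align*}
So $\E(p_z\otimes(g_zg_z^*-b_z))$ and (\ref{first}) are both positive of norm at most $4\sqrt\eps$. Their difference is $VV^*-\sum_zt_z\otimes b_z$.
\end{proof}

Columns to which Lemma \ref{thin} applies will come from the following consequence of Dixmier's approximation theorem. The passage through the bidual is a familiar one; compare \cite{Oza}.

\begin{lemma}\label{dixmier}
For every finite set $\GG\subset A_+$ and $\eps>0$ there is an isometric column $V$ over $A$ with
\begin{equation}\label{spread}
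\|R_V(y)\|<\|y\|_\tr+\eps,\qquad y\in\GG.
\end{equation}
\end{lemma}

\begin{proof}
We first find such a column over $A^{**}$. Let $pA^{**}$ be the finite summand of $A^{**}$. The centre valued trace of $py$ has norm at most $\|y\|_\tr$. By Dixmier's theorem there are unitaries $u_i\in pA^{**}$ and convex coefficients $s_i$ such that $\sum_is_iu_iyu_i^*$ is within $\eps/2$ of this centre valued trace for all $y\in\GG$. Take isometries $w_1,\dots,w_N$ of $(1-p)A^{**}$ with orthogonal ranges. The column $V$ with entries $s_i^{1/2}u_i$ and $N^{-1/2}w_j$ is isometric, and satisfies (\ref{spread}) when $N$ is large.

By Kaplansky's density theorem, $V$ is a strong$^*$ limit of contractive columns $V_\nu$ over $A$. Make $V_\nu$ isometric by appending the entry $(1-V_\nu^*V_\nu)^{1/2}$, which tends to zero strongly. Then $R_{V_\nu}(y)\to R_V(y)$ weak$^*$. Give $A^\GG$ the norm $\max_y\|x_y\|/(\|y\|_\tr+\eps)$. The tuples $(R_U(y))_{y\in\GG}$, for isometric columns $U$ over $A$, form a convex set whose weak$^*$ closure in the bidual meets the open unit ball. By the Hahn--Banach theorem the set itself meets the open unit ball.
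\end{proof}

Given a representation $\sigma:A\to B(H)$, we write $\sigma(a)$ also for $\sigma(a)\otimes1\in B(H)\otimes A$.

\begin{lemma}\label{intertwiner}
Let $A$ be nuclear, let $\FF\subset A$ and $\GG\subset A_+$ be finite and let $\eps>0$. There exist a unital representation $\sigma:A\to B(H)$ and an isometric column $V\in H\odot A$ which satisfy (\ref{spread}) and
$$
\|\sigma(a)V-Va\|<\eps,\qquad a\in\FF.
$$
\end{lemma}

\begin{proof}
Take UCP maps $\psi:A\to M_r$ and $\phi:M_r\to A$ such that $\phi\psi$ is close to the identity on $a$ and $a^*a$ for $a\in\FF$. The matrix $[\phi(e_{ij})]$ is positive, so $\phi(e_{ij})=\sum_lb_{li}^*b_{lj}$ for some $b_{lj}\in A$. Let $\psi(a)\otimes1_r=J^*\sigma(a)J$ be a Stinespring dilation and put $V=\sum_{j,l}J(\delta_j\otimes\delta_l)\otimes b_{lj}$, where $(\delta_j)$ is the standard basis of $\C^r$. Then $V^*\sigma(a)V=\phi\psi(a)$. Hence $V$ is isometric and
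$$
\|\sigma(a)V-Va\|^2=\|\phi\psi(a^*a)-\phi\psi(a)^*a-a^*\phi\psi(a)+a^*a\|
$$
is as small as we wish. Now apply Lemma \ref{dixmier} to $R_V(\GG)$ to obtain a column $U$, and replace $\sigma$ by $\sigma\otimes1$ and $V$ by $(1_H\otimes U)V$. This leaves $\|\sigma(a)V-Va\|$ unchanged and replaces $R_V$ by $R_UR_V$.
\end{proof}

An isometric column cannot have small row norm if $A$ has a tracial state, so we will have to cut by elements of small trace. For $k\in\mathbb N$ set
$$
\Sigma_k=\{c\in A: ec=c\text{ for some }e\in A^1_+\text{ with }\|e\|_\tr\leq1/k\},
$$
and let $I_k$ be the closed ideal generated by $\Sigma_k$. Part (b) below is Glimm's halving argument.

\begin{lemma}\label{Ik}
\begin{enumerate}[(a)]
\item The contractions of the form $\sum_lc_l^*c_l$, with $c_l\in\Sigma_k$, are dense in $(I_k)^1_+$.
\item Every irreducible representation of $A/I_k$ has dimension less than $k$.
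\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every positive element of the closed ideal generated by $\Sigma_k$ is a limit of finite sums $\sum_lx_l^*c_l^*c_lx_l$ with $c_l\in\Sigma_k$ and $x_l\in A$. Now use $\Sigma_kA\subset\Sigma_k$ and rescale.

(b) Let $\pi:A\to B(H)$ be irreducible and let $H_0\subset H$ have dimension $k$. By Kadison's transitivity theorem, the $C^*$-algebra of those $a\in A$ for which $H_0$ reduces $\pi(a)$ maps onto $B(H_0)\cong M_k$. Lift $\id_{M_k}$ to an order zero map $\phi:M_k\to A$. The positive contractions $e_i=\min(2\phi(e_{ii}),1)$ are orthogonal, and every trace takes the same value on all of them. Thus $\|e_1\|_\tr\leq1/k$ and $c=(\phi(e_{11})-\frac12)_+\in\Sigma_k$. Since $\pi(c)\neq0$, the representation $\pi$ does not vanish on $I_k$.
\end{proof}

\section{The Main Result}

Most of this section concerns approximation by a single order zero map; convex combinations are reduced to that case at the end.

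\begin{definition}
Let $0\leq\gamma<\frac12$. A unital $C^*$-algebra $A$ has \emph{property} $P_\gamma$ if for every finite set $\FF\subset A^1_+$ there is an order zero map $\varphi:F\to A$ with $\dist(a,X_\varphi)\leq\gamma$ for all $a\in\FF$.
\end{definition}

This property passes to quotients. Given $\gamma$, we fix $k$ so large that
\begin{equation}\label{beta}
\beta:=\gamma+4\sqrt{2/k}<\tfrac12.
\end{equation}
We will show in turn that a separable algebra with $P_\gamma$ is nuclear, that its ideal $I_k$ is AF, and that its quotient by $I_k$ is AF. The first step is related to Christensen's theorem that algebras close to nuclear ones are nuclear \cite[Theorem 6.5]{Chr80}. Its proof finds an intertwiner in a weakly closed convex set of averages, in the spirit of the weak relative Dixmier property \cite{Mar}.

\begin{proposition}\label{nuclear}
Let $A$ be unital and $0\leq\gamma<\frac12$. Suppose that for every finite set $\FF\subset A^1_+$ there is a nuclear $C^*$-subalgebra $B\ni1$ with $\dist(a,B)\leq\gamma$ for all $a\in\FF$. Then $A$ is nuclear.
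\end{proposition}

\begin{proof}
An irreducible representation of $A\otimes_{\max}D$ restricts to a factor representation of $A$. So it suffices to take a unital factor representation $\pi:A\to B(H)$, with $M=\pi(A)''$, and to prove that the product map $\mu:A\odot M'\to B(H)$ is continuous for the minimal norm. If $\pi(I_k)=0$ this holds because $A/I_k$ is subhomogeneous. Otherwise $\pi(\Sigma_k)\neq0$, and there are $e\in A^1_+$ and a unit vector $\zeta\in H$ with $\|e\|_\tr\leq1/k$ and $\pi(e)\zeta=\zeta$.

For a nuclear subalgebra $B\ni1$, Arveson's theorem extends $\mu|_{B\odot M'}$ to a UCP map $\Phi:A\otimes M'\to B(H)$. Let $\Phi=W^*\rho(\cdot)W$ be a Stinespring dilation, and abbreviate $\rho(a\otimes1)$ to $\rho(a)$. Since $\rho(y)W=W\mu(y)$ on $B\odot M'$, for self-adjoint $a\in A$ we get
$$
\|\Phi(a^2)-\Phi(a)\pi(a)-\pi(a)\Phi(a)+\pi(a)^2\|=\|\rho(a)W-W\pi(a)\|^2\leq4\,\dist(a,B)^2.
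$$
The left side is lower semicontinuous in $\Phi$ for the point-weak$^*$ topology. Take a cluster point of these maps as $\FF$ increases, and dilate it. We obtain a unital representation $\rho:A\otimes M'\to B(K)$ and an isometry $W:H\to K$ with $\rho(1\otimes x)W=Wx$ for $x\in M'$ and
\begin{equation}\label{almost}
\|\rho(a)W-W\pi(a)\|\leq2\gamma,\qquad a\in A^1_+.
\end{equation}

Let $\mathcal E$ be the set of contractions $Y:H\to K$ with $\rho(1\otimes x)Y=Yx$ for $x\in M'$, with the weak operator topology. It is compact and convex, and $Y^*Y\in M$ for $Y\in\mathcal E$. Each isometric column $V$ defines a continuous map of $\mathcal E$ into itself by
$$
\Gamma_V(Y)=\sum_j\rho(v_j)^*Y\pi(v_j).
$$
Let $\mathcal C(\GG,\eps)$ be the closure of the set of all $\Gamma_V(W)$ with $V$ satisfying (\ref{spread}). It is nonempty by Lemma \ref{dixmier} and convex by mixing. These sets are directed downwards, so their intersection $\mathcal C$ is nonempty, compact and convex. If $U$ is an isometric column, then $\Gamma_U\Gamma_V=\Gamma_{V'}$, where $V'$ has entries $v_ju_i$ and $R_{V'}=R_VR_U$. Thus $\Gamma_U$ maps $\mathcal C(R_U(\GG),\eps)$ into $\mathcal C(\GG,\eps)$, and so $\Gamma_U(\mathcal C)\subset\mathcal C$.

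We claim that $0\notin\mathcal C$. Let $V$ satisfy (\ref{spread}) for $\GG=\{e\}$ and $\eps=1/k$. Lemma \ref{thin}, applied to $Ve^{1/2}$, together with (\ref{convex}) and (\ref{almost}) gives
$$
\|\rho(VeV^*)(1\otimes W)-(1\otimes W)\pi(VeV^*)\|\leq2\gamma+8\sqrt{2/k}=2\beta,
$$
where $\rho$ and $\pi$ are applied entrywise. The unit vector $\pi(V)\zeta$ is fixed by $\pi(VeV^*)$. Evaluating at it we find
$$
\|\rho(Ve)\Gamma_V(W)\zeta-(1\otimes W)\pi(V)\zeta\|\leq2\beta,
$$
and hence $\|\Gamma_V(W)\zeta\|\geq1-2\beta>0$. The vectors $\Gamma_V(W)\zeta$ in question form a convex set, whose weak and norm closures agree. This proves the claim.

Let $\kappa>0$ be the least norm of an element of $\mathcal C$. We show that every $Y\in\mathcal C$ of norm $\kappa$ satisfies $Y^*Y=\kappa^2$. If not, $Y^*Y\leq\kappa^2-\eps q$ for some $\eps>0$ and some nonzero projection $q\in M$. Then
\begin{equation}\label{drop}
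\Gamma_V(Y)^*\Gamma_V(Y)\leq\sum_j\pi(v_j)^*Y^*Y\pi(v_j)\leq\kappa^2-\eps\sum_j\pi(v_j)^*q\pi(v_j)
\end{equation}
for every isometric column $V$. As $M$ is a factor, it contains partial isometries $w_i$ with $\sum_iw_i^*w_i=1$ and $w_iw_i^*\leq q$. By Kaplansky's theorem, each finite subfamily is a strong limit of images of contractive columns over $A$. Appending an entry to make these columns isometric only increases $\sum_j\pi(v_j)^*q\pi(v_j)$, which remains at most $1$. So this sum tends weakly to $1$ along some net of isometric columns. By (\ref{drop}), a cluster point $Y'\in\mathcal C$ of the corresponding net $\Gamma_V(Y)$ has $\|Y'\|^2\leq\kappa^2-\eps$, which is impossible.

Finally, fix $Y\in\mathcal C$ of norm $\kappa$ and a unitary $u\in A$. The operators $Y'=\rho(u)^*Y\pi(u)$ and $\frac12(Y+Y')$ lie in $\mathcal C$ and have norm $\kappa$. By the previous paragraph,
$$
(Y-Y')^*(Y-Y')=2Y^*Y+2Y'^*Y'-(Y+Y')^*(Y+Y')=0.
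$$
Thus $\kappa^{-1}Y$ is an isometry intertwining $\mu$ and $\rho$, and $\mu$ is continuous for the minimal norm.
\end{proof}

\begin{proposition}\label{large}
Let $A$ be a separable unital $C^*$-algebra with property $P_\gamma$, and let $k$ satisfy (\ref{beta}). Then $I=I_k$ is AF.
\end{proposition}

\begin{proof}
We may assume $I\neq0$. By Proposition \ref{nuclear}, $A$ is nuclear.

\emph{Step 1.} Let $\FF\subset I^1_+$ be finite and $\eps>0$. We construct a unital representation $\sigma:A\to B(H)$, an isometric column $V\in H\odot A$, an order zero map $\varphi:F\to A$, a self-adjoint $T\in K(H)\odot X_\varphi$ and $d\in I^1_+$ such that, for $a\in\FF$,
\begin{equation}\label{data}
\|da-a\|\leq\eps,\quad\|\sigma(a)V-Va\|\leq\eps,\quad\|[T,\sigma(a)]\|\leq3\eps,\quad\|T-VdV^*\|\leq\beta+\eps.
\end{equation}

Lemma \ref{intertwiner} gives a representation $\sigma_0$ and an isometric column $U$, with entries $u_j$, such that $\|\sigma_0(a)U-Ua\|<\eps$ on $\FF$. By Lemma \ref{Ik}(a) there are $c_l\in\Sigma_k$ such that $\sum_lc_l^*c_l$ is a contraction which acts almost as a unit on all the elements $u_ja$. Writing $x_{lj}=c_lu_j$, we can thus arrange that $d=\sum_{l,j}x_{lj}^*x_{lj}\in I^1_+$ satisfies the first estimate. Choose $e_l\in A^1_+$ with $e_lc_l=c_l$ and $\|e_l\|_\tr\leq1/k$, and note that $d=\sum_{l,j}x_{lj}^*e_lx_{lj}$. Apply Lemma \ref{intertwiner} again, to the sets $\FF\cup\{x_{lj}^*\}$ and $\{e_l\}$ and a sufficiently small tolerance. We obtain $\sigma$ and $V$ which satisfy the second estimate, $\|R_V(e_l)\|\leq2/k$ and
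\begin{equation}\label{sum}
\Big\|\sum_{l,j}\sigma(x_{lj})^*Ve_lV^*\sigma(x_{lj})-VdV^*\Big\|\leq\eps.
\end{equation}

Apply Lemma \ref{thin} to each $Ve_l^{1/2}$, and then apply $P_\gamma$ to the finite set of all the resulting $b_z$. Replacing each $b_z$ by a nearest self-adjoint element of $X_\varphi$ gives, by (\ref{convex}), self-adjoint elements $T_l\in K(H)\odot X_\varphi$ with $\|T_l-Ve_lV^*\|\leq\beta$. Set
$$
T'=\sum_l\sigma(c_l)^*T_l\sigma(c_l),\qquad T=\sum_j\sigma(u_j)^*T'\sigma(u_j).
$$
These lie in $K(H)\odot X_\varphi$, because $\sigma$ acts on the first tensor factor. The last estimate in (\ref{data}) follows from (\ref{convex}) and (\ref{sum}). For the third, let $\widehat U$ be the isometry obtained by applying $\sigma$ to the entries of $U$. Then $T=\widehat U^*(1\otimes T')\widehat U$ and $\|(\sigma_0(a)\otimes1)\widehat U-\widehat U\sigma(a)\|<\eps$ for $a\in\FF$. Since $1\otimes T'$ commutes with $\sigma_0(a)\otimes1$ and $a$ is self-adjoint, $\|[T,\sigma(a)]\|\leq2\eps\|T'\|\leq3\eps$.

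\emph{Step 2.} Carry out Step 1 for tolerances tending to zero and for finite sets increasing to a dense subset of $I^1_+$. Index the results by $n$, and put
$$
D=\prod_n\big(B(H_n)\otimes A\big)\Big/\bigoplus_n\big(B(H_n)\otimes A\big).
$$
From now on $\sigma:A\to D$ and $T,P\in D$ are given by $(\sigma_n)$, $(T_n)$ and $(V_nV_n^*)$. Let $E=D\cap\sigma(I)'$, let $N$ be its ideal $\{y\in E:y\sigma(I)=0\}$, and write $\dot y$ for the image of $y\in E$ in $E/N$. For self-adjoint $y\in E$,
\begin{equation}\label{positive}
\dot y\geq0\quad\Longleftrightarrow\quad\sigma(a)^*y\sigma(a)\geq0\text{ for all }a\in I,
\end{equation}
since both conditions say that the negative part of $y$ annihilates $\sigma(I)$. By (\ref{data}), $T$ and $P$ lie in $E$, the element $P\sigma(a)$ is represented by $(V_naV_n^*)$ for $a\in I$, and $(V_n(1-d_n)V_n^*)$ represents an element of $N$. Hence $\|\dot T-\dot P\|\leq\beta$. Put $g=\frac12-\beta$. As $\dot P$ is a projection, every element of the segment from $\dot P$ to $\dot T$ has spectrum at distance at least $g$ from $\frac12$.

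Apply Lemma \ref{flatten} to $\varphi_n$ with $\eta=g^2/4$, obtaining $B_n\subset C_n$, $\omega_n$ and $\theta_{s,n}$. Set
$$
G_n=K(H_n)\otimes\omega_n(B_n),\qquad S_n=(\id\otimes\omega_n)(T_n)\in G_n.
$$
The sequence $(S_n)$ represents an element $S$ of $E$, because $\id\otimes\omega_n$ fixes $\sigma_n(A)$. We check that the spectral gap persists along the segment from $\dot T$ to $\dot S$. The elements $Y_s=(1-s)T+sS-\frac12$ are contractions. Let $D_B$ and $D_C$ be defined like $D$, with $B_n$ and $C_n$ in place of $A$. Then $D_B$ is a $C^*$-subalgebra of both $D$ and $D_C$, and it contains $\sigma(A)$ and all the $Y_s$. The maps $\id\otimes\theta_{s,n}$ induce a unital $^*$-homomorphism $\Theta_s:D_B\to D_C$ which fixes $\sigma(A)$ and satisfies $\|\Theta_s(Y_0)-Y_s\|\leq\eta$. In particular $\|\Theta_s(Y_0^2)-Y_s^2\|\leq g^2/2$. Since $\dot Y_0^2\geq g^2$, (\ref{positive}) gives
$$
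\sigma(a)^*\big(Y_s^2-\tfrac12g^2\big)\sigma(a)\geq\Theta_s\big(\sigma(a)^*(Y_0^2-g^2)\sigma(a)\big)\geq0,\qquad a\in I.
$$
Therefore $\dot Y_s^2\geq g^2/2$ for all $s\in[0,1]$.

Let $f$ be a continuous real function equal to $0$ on $(-\infty,\frac{1-g}2]$ and to $1$ on $[\frac{1+g}2,\infty)$. Applying $f$ along the two segments gives a path of projections from $\dot P$ to $f(\dot S)$. These projections are thus conjugate by a unitary in the connected component of the identity of $E/N$, and such a unitary lifts to a unitary $w\in E$. Then $wPw^*-f(S)\in N$, so $wP\sigma(a)w^*=f(S)\sigma(a)$ for $a\in I$. Represent $w$ by unitaries $w_n\in B(H_n)\otimes A$ and define
$$
\alpha_n(a)=w_nV_naV_n^*w_n^*,\qquad p_n=\alpha_n(1).
$$
The map $\alpha_n$ is a $^*$-isomorphism of $A$ onto $p_n(K(H_n)\otimes A)p_n$. As $f(S_n)\sigma_n(a)\in G_n$, we conclude that
\begin{equation}\label{near}
\dist(\alpha_n(a),G_n)\longrightarrow0,\qquad a\in I.
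\end{equation}

\emph{Step 3.} Let $\FF\subset I$ be finite. After a small perturbation of $\FF$, there is $e\in I^1_+$ with $ea=ae=a$ for $a\in\FF$. By (\ref{near}) there are $y_n\in(G_n)_+$ with $\|y_n-\alpha_n(e)\|\to0$. Now $G_n$ is a finite direct sum of algebras of compact operators. So $q_n=\chi_{[1/2,\infty)}(y_n)$ belongs to $G_n$, and $q_nG_nq_n$ is finite dimensional. From $q_n\leq2y_n$ and $1-q_n\leq4(1-y_n)^2$ we obtain
$$
\|(1-p_n)q_n\|\to0,\qquad\|q_n\alpha_n(a)q_n-\alpha_n(a)\|\to0,\qquad a\in\FF.
$$
Hence, for large $n$, there are unitaries $z_n\in B(H_n)\otimes A$ with $z_nq_nz_n^*\leq p_n$ and $\|z_n-1\|\to0$. The finite dimensional subalgebras $A_n=\alpha_n^{-1}(z_nq_nG_nq_nz_n^*)$ of $A$ then satisfy $\dist(a,A_n)\to0$ for $a\in\FF$. By (\ref{ideal}), so do the algebras $A_n\cap I$.
\end{proof}

\begin{proposition}\label{small}
A separable unital subhomogeneous $C^*$-algebra $A$ with property $P_\gamma$ is AF.
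\end{proposition}

\begin{proof}
We use induction on the largest dimension $m$ of an irreducible representation, starting from the zero algebra. Let $J$ be the intersection of the kernels of the irreducible representations of dimension less than $m$. By the inductive hypothesis and Theorem \ref{extension}, it is enough to show that $J$ is AF. Being $m$-homogeneous, $J$ is the algebra of $C_0$-sections of a locally trivial $M_m$-bundle over a locally compact Hausdorff space \cite{Fel}. If every compact set over which the bundle is trivial is totally disconnected, then $J$ is AF. Otherwise there is a compact connected space $Z$, with more than one point, such that $C(Z,M_m)$ is a quotient of $J$. Being unital, it is also a quotient of $A$, and so it has $P_\gamma$. We show that this is impossible.

No compact neighbourhood in $Z$ is totally disconnected, as otherwise $Z$ would have a nonempty proper clopen subset. So $Z$ contains disjoint infinite compact connected sets $Z_0$ and $Z_1$. For $i=0,1$ let $\pi_i:C(Z,M_m)\to M_m^3$ be evaluation at three distinct points of $Z_i$. Fix $\eta>0$ with $\gamma+\eta<\frac12$. Choose a finite set $\FF$ of positive contractions such that each $\pi_i(\FF)$ is $\eta$-dense in $(M_m^3)^1_+$, the constant functions in $\FF$ are $\eta$-dense in $(M_m)^1_+$, and some $a\in\FF$ equals $0$ on $Z_0$ and $1$ on $Z_1$. Let $\varphi:F\to C(Z,M_m)$ be given by $P_\gamma$.

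Every self-adjoint contraction of $M_m^3$ is within $2(\gamma+\eta)<1$ of the self-adjoint part of $\pi_i(X_\varphi)$. By Riesz's lemma, $\pi_i(X_\varphi)=M_m^3$. In the same way, evaluation at any $z\in Z$ maps $X_\varphi$ onto $M_m$. For a simple summand $F_j$ of $F$, the matrix $\varphi(1_{F_j})(z)$ therefore commutes with $M_m$, and so it is a scalar. By orthogonality, at each $z$ at most one of these scalars is nonzero.

We have $\|a-\varphi(x)-c1\|\leq\gamma$ for some $x\in F$ and $c\in\C$, and $c$ cannot be within $\gamma$ of both $0$ and $1$. So, for some $i$, the function $\varphi(1_F)$ has no zero on $Z_i$. As $Z_i$ is connected, there is then just one summand $F_j$ whose image does not vanish identically on $Z_i$. A nonzero order zero map on $F_j$ is injective, so $\dim F_j\leq m^2$. This gives $3m^2=\dim\pi_i(X_\varphi)\leq m^2+1$, a contradiction.
\end{proof}

\begin{theorem}\label{dichotomy}
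Let $A$ be a $C^*$-algebra and $0\leq\gamma<\frac12$. Suppose that for every finite set $\FF\subset A^1_+$ there is an order zero map $\varphi:F\to A$ such that, in $\widetilde A$,
$$
\dist\big(a,\varphi(F)+\C1\big)\leq\gamma,\qquad a\in\FF.
$$
Then $A$ is AF. In particular, a unital $C^*$-algebra is AF if, for some $\delta<1$, every finite set of self-adjoint contractions lies within $\delta$ of a finite dimensional $C^*$-subalgebra.
\end{theorem}

\begin{proof}
If $A$ is not unital, every positive contraction of $\widetilde A$ has the form $t1+(1-t)a-tb$ with $t\in[0,1]$ and $a,b\in A^1_+$. So $\widetilde A$ has $P_\gamma$, and by (\ref{ideal}) we may assume that $A$ is unital.

Fix $\gamma'\in(\gamma,\frac12)$ and a separable unital subalgebra $A_1\subset A$. Given $A_n$, apply $P_\gamma$ to each finite subset of a countable dense subset of $(A_n)^1_+$, and let $A_{n+1}$ be generated by $A_n$ and the ranges of the resulting maps. Then $\overline{\bigcup_nA_n}$ is separable and has $P_{\gamma'}$. We may therefore also assume that $A$ is separable. Now $I_k$ is AF by Proposition \ref{large}, and $A/I_k$ is AF by Lemma \ref{Ik}(b) and Proposition \ref{small}. By Theorem \ref{extension}, $A$ is AF. For the last assertion, approximate the elements $2a-1$ and take $\gamma=\delta/2$.
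\end{proof}

We can now prove the main theorem. That a single summand can be extracted, with an error governed by its coefficient, is an idea from \cite{Cas}. The estimate given there is useful only for errors which are small compared with the coefficient, so we need a different one.

\begin{theorem}\label{main}
Let $A$ be a $C^*$-algebra satisfying one of the following conditions.
\begin{enumerate}[(a)]
\item There is $\gamma<\frac12$ such that for every finite set $\FF\subset A^1_+$ there are a finite dimensional $C^*$-algebra $F$ and a convex combination $\varphi=\sum_{i=1}^n\lambda_i\varphi_i$ of contractive order zero maps $F\to A$ with
$$
\dist\big(a,\varphi(F^1_+)\big)\leq\gamma\max_i\lambda_i,\qquad a\in\FF.
$$
\item $A$ is unital, and the same holds for some $\gamma<1$ with $A^1_\sa$ and $F^1_\sa$ in place of $A^1_+$ and $F^1_+$.
\end{enumerate}
Here $n$ and the $\lambda_i$ may depend on $\FF$. Then $A$ is AF.
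\end{theorem}

\begin{proof}
Put $\delta=2\gamma$ in case (a) and $\delta=\gamma$ in case (b), and let $c=1-\delta\in(0,1]$. Fix $N$ with
$$
\delta':=\sqrt{1-c^2}+4/\sqrt N<1.
$$
The functions $f_j(t)=\min(1,(Nt-j+1)_+)$, $1\leq j\leq N$, have average $t$ on $[0,1]$. Given a finite set $\FF\subset A^1_+$, apply the hypothesis to the elements $f_j(a)$ in case (a), and to the elements $2f_j(a)-1$ in case (b), for all $a\in\FF$ and all $j$. We may suppose that $\lambda=\lambda_1$ is the largest coefficient.

Fix $a\in\FF$ and set $s_j=2f_j(a)-1$. In both cases there are self-adjoint contractions $t_j\in X_{\varphi_1}$ and $b_j\in\widetilde A$ with
\begin{equation}\label{one}
\|s_j-\lambda t_j-(1-\lambda)b_j\|\leq\delta\lambda.
\end{equation}
Indeed, $t_j$ has the form $2\varphi_1(x)-1$ with $x\in F^1_+$ in case (a), and $\varphi_1(x)$ with $x\in F^1_\sa$ in case (b), while $b_j$ collects the other summands.

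In $\widetilde A^{**}$ let $p_j^\pm$ be the spectral projections of $s_j$ for $\{\pm1\}$, and let $p_j=p_j^++p_j^-$. Compressing (\ref{one}) and dividing by $\lambda$, we get $\pm p_j^\pm t_jp_j^\pm\geq cp_j^\pm$. So $s=p_j^+-p_j^-$ and $t=p_jt_jp_j$ satisfy $st+ts\geq2cp_j$, and
$$
(s-ct)^2=p_j-c(st+ts)+c^2t^2\leq(1-c^2)p_j.
$$
Thus $y_j=s_j-ct_j$ satisfies $\|p_jy_jp_j\|\leq\sqrt{1-c^2}$ and $\|y_j\|\leq2$. The projections $1-p_j$ are the spectral projections of $a$ for the intervals $(\frac{j-1}N,\frac jN)$, so they are mutually orthogonal. Hence both $\sum_j(1-p_j)y_j$ and $\sum_jp_jy_j(1-p_j)$ have norm at most $2\sqrt N$. It follows that
$$
\Big\|2a-1-\frac cN\sum_jt_j\Big\|=\frac1N\Big\|\sum_jy_j\Big\|\leq\delta'.
$$
So $\dist(a,X_{\varphi_1})\leq\delta'/2<\frac12$ for all $a\in\FF$. As $\delta'$ does not depend on $\FF$, Theorem \ref{dichotomy} applies.
\end{proof}

Since $\max_i\lambda_i\geq1/n$, the contrapositive gives the following quantitative form of Castillejos's theorem.

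\begin{corollary}\label{count}
Let $A$ be a $C^*$-algebra which is not AF and let $0<\gamma<\frac12$. There is a finite set $\FF\subset A^1_+$ such that
$$
\max_{a\in\FF}\|a-\varphi\psi(a)\|>\frac\gamma n
$$
for every $n$, every CPC map $\psi:A\to F$ and every convex combination $\varphi:F\to A$ of $n$ contractive order zero maps. If $A$ is unital, the same holds for each $\gamma<1$ with a finite set $\FF\subset A^1_\sa$.
\end{corollary}

Neither constant can be improved, for any choice of coefficients. We write $\mathcal K=K(\ell^2)$.

\begin{proposition}\label{sharp}
Let $A=C[0,1]$ and $\kappa=1$, or let $A=C[0,1]\otimes\mathcal K$ and $\kappa=\frac12$. Given convex coefficients $\lambda_1,\dots,\lambda_n$, a finite set $\FF$ of contractions in $A$ and $\eta>0$, there are a CPC map $\psi:A\to F$ and contractive order zero maps $\varphi_i:F\to A$ such that
$$
\Big\|a-\sum_{i=1}^n\lambda_i\varphi_i\psi(a)\Big\|<\kappa\max_i\lambda_i+\eta,\qquad a\in\FF.
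$$
\end{proposition}

\begin{proof}
In the first case put $m=1$, $Q=\C$ and $e=1$. In the second put $Q=M_2$ and $e=e_{11}$; after a perturbation we may assume $\FF\subset C([0,1],M_m)$ for some $m$. In both cases we identify $a\in\FF$ with $a\otimes e\in C([0,1],M_m\otimes Q)\subset A$.

There is a path of orthogonal pairs $(h,h')$ in $Q^1_+$ from $(e,0)$ to $(0,e)$ along which $\|h+h'-e\|\leq\kappa$. For $Q=\C$, pass through $(0,0)$. For $Q=M_2$, move linearly to $(\frac12e_{11},\frac12e_{22})$, rotate this pair to $(\frac12e_{22},\frac12e_{11})$, and move linearly to $(0,e_{11})$.

For each $i$ choose closed intervals $J_{i,1}<\dots<J_{i,r}$ in $(0,1)$ whose end points form a fine partition of $[0,1]$, in such a way that all $nr$ intervals are disjoint. Define orthogonal positive contractions $h_{i,0},\dots,h_{i,r}\in C([0,1],Q)$ as follows. Across $J_{i,l}$ the pair $(h_{i,l-1},h_{i,l})$ follows the above path. On the $l$th component of $[0,1]\setminus\bigcup_jJ_{i,j}$, counting from $0$, the function $h_{i,l}$ equals $e$. Elsewhere it vanishes. Pick $t_{i,l}$ in the support of $h_{i,l}$, let $F=\bigoplus_{i,l}M_m$ and set
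$$
\psi(a)=\big(1_ma(t_{i,l})1_m\big)_{i,l},\qquad\varphi_i(x)=\sum_lx_{i,l}\otimes h_{i,l}.
$$
If the partitions are fine enough, $\|\varphi_i\psi(a)-a\otimes\sum_lh_{i,l}\|<\eta$ for $a\in\FF$. The $n$ functions $e-\sum_lh_{i,l}$ have norm at most $\kappa$ and disjoint supports, which gives the estimate.
\end{proof}

\begin{remark}\label{higher}
Theorem \ref{main}(b) might suggest that, for unital algebras, a fixed error below $(d+1)/n$ forces nuclear dimension at most $d$. This fails for every $d\geq1$ and every $n$. Let $D$ be any unital nuclear $C^*$-algebra and let $\FF$ be a finite set of contractions in $A=D\otimes\mathcal K$. Perturbing $\FF$ and replacing $D$ by some $M_m(D)$, we may assume that $\FF$ lies in the corner $D$. Compress the representation of Lemma \ref{intertwiner} to the finite dimensional space which supports $V$. This gives a UCP map $\psi:D\to M_r$ and an isometry $V\in M_{r,1}(D)$ with $\psi(a)V$ close to $Va$ on $\FF\cup\FF^*$. Extend $\psi$ to $A$ by compression, and set
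$$
u=\begin{pmatrix}0&V^*\\V&1-VV^*\end{pmatrix},\qquad\pi(x)=u(0\oplus x)u,\qquad x\in M_r.
$$
Then $u$ is a self-adjoint unitary, and $\pi\psi(a)$ is close to $a\oplus a'$ for a contraction $a'\in M_r(D)$. Let $\pi_1,\dots,\pi_n:M_r\to M_{1+nr}(D)$ be copies of $\pi$ which share the first corner and otherwise use orthogonal corners. Then
$$
\frac1n\sum_{i=1}^n\pi_i\Big(\frac n{n+1}\psi(a)\Big)\quad\text{is close to}\quad\frac1{n+1}(na\oplus a'\oplus\dots\oplus a').
$$
So averages of $n$ $^*$-homomorphisms achieve every error above $1/(n+1)$ on the contractions of $A$. After unitising the maps, they achieve every error above $2/(n+1)$ on the contractions of $\widetilde A$. For $D=C([0,1]^{\mathbb N})$ both algebras have infinite nuclear dimension \cite[Section 2]{WZ}. Taking $n=1$ and using Theorem \ref{dichotomy}, we also see that for non-unital algebras the optimal tolerance in Bratteli's characterisation is $\frac12$.
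\end{remark}

\end{document}
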